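# Exact WKB analysis and cluster algebras for arbitrary Stokes graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwaki and Nakanishi proved that the Voros symbols of a Schrödinger equation on a compact Riemann surface mutate as cluster variables when the zeros of the potential are simple and the Stokes graph acquires a single saddle trajectory. We remove both hypotheses. For turning points of any order and an arbitrary Stokes graph, we show that the lateral Borel sums exist, and we give their jump by explicit rational formulas. We also show that the Voros symbols in two saddle-free directions, completed by new variables at multiple zeros, are related by finitely many signed mutations and pops. There is one unavoidable exception, on closed surfaces with a single puncture.

## 1. Introduction

This paper extends the mutation theory of Voros symbols to all Stokes graphs and to turning points of all orders.

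Consider the equation
$$\Big(\frac{d^2}{dz^2}-\eta^2Q(z,\eta)\Big)\psi=0\tag{1.1}$$
on a compact Riemann surface $\Sigma$, where $\eta$ is a large parameter. The leading term of $Q$ is a quadratic differential $\phi$. Exact WKB analysis [Vor83] describes the monodromy of (1.1) through the *Voros symbols*, which are divergent series attached to paths and cycles on the Riemann surface of $\sqrt\phi$. Their Borel sums in a direction $\theta$ jump when the *Stokes graph* in that direction contains a *saddle trajectory* [DDP93, AIT19].

Iwaki and Nakanishi [IN14, Theorem 7.11] identified these jumps with the signed mutations and pops of a cluster algebra, and added simple poles of $\phi$ in [IN16]. Both papers assume simple zeros and treat one saddle trajectory at a time. This leaves out nondegenerate ring domains, spiral domains and simultaneous saddle trajectories. Near such configurations the directions of jump can accumulate, so even the existence of lateral sums needs proof.

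We first describe the closest earlier work. Allegretti [All19] identified the Borel sums of the symbols for *cycles* with Fock–Goncharov coordinates, and asked for a similar description for *paths*. For generic differentials with simple zeros, he expressed the change of the cycle symbols across a sector as a birational product of wall-crossing factors [All20]. Borel summability of WKB solutions is proved in [Nem21, Nik23]. For simple zeros, Nikolaev [Nik24] describes their discontinuities by chains of saddle trajectories. Double turning points of polynomial potentials are studied in [DDP97].

On the algebraic side, Gaiotto, Moore and Neitzke [GMN13] express the jumps of a spectral network by generating functions of solitons, and Longhi [Lon16] computes these on ribbon graphs. For simple zeros our factor $F_e$ is a generating function of this kind. Horn and Möller [HM25] prove the formal path-lifting version for simple zeros when the saddle classes span a lattice of rank one.

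Our results are as follows.

*(a) Jump formula.* In every direction, the Borel sums in nearby saddle-free directions have one-sided limits $\mathcal S_\pm$ on a common domain, and
$$\mathcal S_-[e^{W_\beta}]=\mathcal S_+\Big[e^{W_\beta}\prod_eF_e^{-\langle\gamma_e,\beta\rangle}\Big].$$
Here $\beta$ is any path or cycle, and $e$ runs over the saddle trajectories. Each $F_e$ is an explicit rational expression in Voros symbols and in the Stokes multipliers of the turning points. We also compute the jump of these multipliers, so the formulas form a closed system (Theorem 3.1).

*(b) Mutation.* Each saddle-free direction carries a seed consisting of Voros symbols and of $m-1$ new variables for each zero of order $m$. The seeds of two directions less than $\pi$ apart are related by finitely many signed flips and pops, even if infinitely many jumps lie between them. The only exception is a closed surface with one puncture whose sign changes, where no pop exists (Theorem 4.1). The proof realizes the path symbols as Wronskians, following the laminated lambda lengths of Fomin and Thurston [FT18].

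We keep the conditions of [IN14] at poles of order at least two, and we require one such pole. Lateral sums are defined as limits, and we make no claim about the Borel transform on the singular ray itself. At a multiple zero we prove that the multipliers are sums of formal series, but we give no closed form for their coefficients.

Section 2 constructs the Borel sums with estimates that are uniform in the direction. Section 3 proves (a), and Section 4 proves (b).

## 2. Exact WKB analysis

### 2.1. Schrödinger equations and Stokes graphs

The potential $Q=\sum_k\eta^{-k}Q_k(z)$ is a polynomial in $\eta^{-1}$ with meromorphic coefficients, $\psi$ is a $(-1/2)$-form, and $\phi=Q_0\,dz^2$. Let $P_0$ be the set of *turning points*, meaning zeros and simple poles of $\phi$. Let $P_\infty$ be the set of the other poles.

**Assumption 2.1.** Both $P_0$ and $P_\infty$ are nonempty, and for $k\ge1$ the following hold.

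1. $Q_k$ is holomorphic away from the poles of $\phi$. At a simple pole of $\phi$ it has at most a double pole.
2. At a pole of $\phi$ of order $m\ge3$, the pole order of $Q_k$ is less than $1+m/2$.
3. At a double pole of $\phi$, $Q_k$ has at most a simple pole, except that $Q_2=-1/(4z^2)+O(1/z)$.

Let $\hat\Sigma$ be the double cover on which $dw=\sqrt\phi$ is single valued, with involution $z\mapsto z^*$. Hats denote preimages of sets, and a prime denotes $d/dw$. Let $d(z)$ be the distance to $P_0$ in the flat metric $|dw|$.

For $f=(dw/dz)^{1/2}\psi$, equation (1.1) reads $f''=(\eta^2+\eta R)f$. There is $\nu\in(1,2]$ such that
$$R=O(\mu),\qquad \mu=(1+d)^{-\nu},$$
uniformly for $|\eta|\ge1$ and $d\ge\rho$, for each $\rho>0$. Indeed, $d\asymp|z|^{1-m/2}$ at a pole of order $m\ge 3$, while at a double pole $R=O(z)$ decays exponentially in $d$. The weight $\mu$ is integrable on straight half-lines tending to $P_\infty$, and $\log\mu$ is $2$-Lipschitz.

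Put $\sigma=-f'/f=\eta+r$. Then
$$r'=2\eta r+r^2-\eta R.\tag{2.1}$$
This equation has a unique solution $\hat r$ in formal power series in $\eta^{-1}$. Set $S_{\rm odd}\,dz=\big(\eta+\frac12\hat r(z)+\frac12\hat r(z^*)\big)dw$. For a path $\beta\in H_1(\hat\Sigma\setminus\hat P_0,\hat P_\infty)$ and a cycle $\gamma$, put
$$W_\beta=\int_\beta(S_{\rm odd}\,dz-\eta\,dw),\qquad V_\gamma=\eta\oint_\gamma dw+W_\gamma .$$
The *Voros symbols* are $e^{W_\beta}$ and $e^{V_\gamma}$.

A *trajectory* in direction $\theta$ is a maximal straight line with $dw\in e^{-i\theta}\mathbb R_{>0}$, or its projection to $\Sigma$. We call this orientation *forward*, and left and right refer to it. A *Stokes curve* is a trajectory issuing from a turning point, and its germ there is a *prong*. A turning point of order $m\ge-1$ has $m+2$ prongs. The *outward* lift of a Stokes curve runs forward away from the turning point, and the *inward* lift runs towards it. A Stokes curve ending at a turning point is a *saddle trajectory*. The union $G_\theta$ of the Stokes curves is the *Stokes graph*.

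We use the following standard facts [Str84], [BS15, Section 3]. The saddle-free directions form an open set with countable complement. In such a direction every half-trajectory ends at a turning point or tends to $P_\infty$. The complementary *Stokes regions* are then strips and half-planes, with one turning point on each boundary line.

### 2.2. Recessive solutions

Fix a small $\delta>0$ and put
$$\kappa=\sin\delta,\qquad\Omega_\theta=\{|\arg\eta-\theta|<\pi/2-2\delta,\ |\eta|>\eta_0\}.$$
A path in $\{d\ge\rho\}$ is *progressive* if $\operatorname{Re}(\eta\,dw)\ge\kappa|\eta||dw|$ along it. For $\eta\in\Omega_\theta$ this holds whenever the path stays within the angle $\delta$ of the forward direction.

**Lemma 2.2.** *There are $K$ and $\eta_0$, depending on $\delta$ and $\rho$ but not on the path, with the following properties.*

*(a) On a progressive path of infinite length, (2.1) has exactly one solution with $|r|\le K\mu$. It is holomorphic in $\eta$.*

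*(b) Two solutions with this bound on a progressive path of length $l$ differ at its starting point by at most $2K\mu e^{-\kappa|\eta|l}$.*

*Proof.* Let $|R|\le C\mu$ and $K=2C/\kappa$. For large $|\eta|$, the map
$$r\mapsto\int_w^\infty e^{-2\eta(u-w)}(\eta R-r^2)\,du$$
is a contraction of the ball $\sup|r|/\mu\le K$, because the integral operator has norm at most $1/(\kappa|\eta|)$. This gives existence and holomorphy. Part (b) and uniqueness follow from $(r_1-r_2)'=(2\eta+r_1+r_2)(r_1-r_2)$. ∎

Two infinite progressive paths therefore select the same line of solutions $f$ if one can cross from arbitrarily late points of the first to the second along progressive segments.

A *ray* is a forward half-trajectory, starting at a point or along a prong, which is continued past each turning point it hits by an infinitesimal half-circle on the left or on the right. The *$+$ray* always goes right, and the *$-$ray* always goes left. Increasing $\theta$ turns the forward direction clockwise. Hence the $\pm$ray is the limit of the rays in direction $\theta'$ as $\theta'\to\theta\pm0$.

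Choose $\ell$ so that the $4\ell$-neighbourhoods of the turning points are disjoint cones, and take $\rho\ll\delta\ell$. Whenever a ray passes within $2\rho$ of a turning point, push it away, on the side on which it passes, onto a roof of height $2\rho$ whose two sides make the angle $\delta/2$ with the ray. This changes the ray only in $\{d<\ell\}$, keeps its homotopy class, and makes it progressive. Thus every ray has a line of *recessive* solutions, which does not depend on the modification. For a ray starting near a turning point we use its tail.

**Lemma 2.3.** *For a ray starting in $\{d\ge2\ell\}$, let $\sigma=\eta+r$ be the value of its recessive line at the starting point. The following hold, with estimates uniform in the ray and in $\theta$.*

*(a) $r$ is asymptotic to $\hat r$, with remainders $O(\mu\eta^{-N})$ for all $N\ge0$. For two rays from one point, in any directions, the values differ by $O(\mu e^{-c|\eta|})$ on the common sector. If the rays coincide for a length $l\ge2\ell$, the values differ by $O(\mu e^{-c|\eta|l})$.*

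*(b) $\sigma$ is continuous in the ray. Here rays converge if their starting points and directions converge and each turning point hit by the limit is eventually passed on the same side.*

*(c) If a ray hits no turning point and tends to a pole, small changes of its starting point and direction do not change its line.*

*Proof.* Every point of a disc of fixed radius about the starting point can be joined to the ray by a progressive segment, so $|r|\le K\mu$ on this disc. To compare two rays, apply Lemma 2.2(b) on the radius along which $\eta\,dw>0$. On the same radius, the difference between $r$ and a truncation of $\hat r$ satisfies a similar linear equation with source $O(\mu\eta^{1-N})$. This gives the expansion. If two rays coincide for a length $l$, their modifications coincide for a length $l-\ell$. This proves (a).

For (b), follow the modified limit ray for an arbitrarily long time, cross to a nearby modified ray, and use Lemma 2.2(b). For (c), the tails of all nearby rays lie in one convex sector immersed in $\{d\ge\rho\}$, where one can cross between them. ∎

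### 2.3. Borel summability of Voros symbols

Let $\theta$ be saddle-free. By Lemma 2.3(c), the line $L(z)$ of the ray from $z$ is constant on each Stokes region of $\hat\Sigma$, and it does not change across outward Stokes curves. Put
$$A(z)=\sigma(z)+\sigma(z^*)=2\eta+O(\mu).$$
Since $A\ne0$, we have $L(z)\ne L(z^*)$.

A *frame* on a region is a quotient $g=f_2/f_1$ of nonzero solutions $f_1\in L(z)$ and $f_2\in L(z^*)$. It is unique up to a constant factor and satisfies $g'=Ag$. Its reciprocal is a frame on the other sheet. We also regard $g$ as a projective coordinate on lines of solutions: it takes the value $c$ on $\mathbb C(f_2-cf_1)$ and $\infty$ on $\mathbb Cf_1$.

Across an outward curve, transport $g$ to the frame of the form $g+\mathrm{const}$. Across an inward curve, transport it to the frame whose reciprocal is $1/g+\mathrm{const}$. This is the abelianization of [GMN13, HN16]. It is flat, because Stokes curves do not cross.

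Write $g=e^{2\Phi}$. The function $g'$ is continuous across outward curves, and $(1/g)'$ is continuous across inward ones. So the increment of $\Phi-\eta w$ along a path $\beta$ in $\{d\ge2\ell\}$ is
$$W^\theta_\beta=\int_\beta\Big(\frac A2-\eta\Big)dw+\frac12\sum_{\text{crossings}}\pm\log\frac{A(\text{after})}{A(\text{before})},\tag{2.2}$$
with $+$ for inward and $-$ for outward curves. We represent $\beta$ by finitely many straight pieces, which are half-lines at ends in $\hat P_\infty$.

The *length* of a crossing is the length $l$ of the Stokes curve up to it. By Lemma 2.3, its term is $O(\mu e^{-c|\eta|l})$. Each straight piece has a Euclidean tubular neighbourhood of fixed width. Hence the lengths of successive crossings of one Stokes curve with that piece differ by at least a constant independent of $\theta$. It follows that
$$\sum_{\text{crossings of length}\ \ge\Lambda}|\text{term}|=O(e^{-c|\eta|\Lambda})\qquad(\Lambda\ge2\ell),\tag{2.3}$$
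*uniformly in $\theta$*. In particular $W_\beta^\theta$ is bounded and holomorphic on $\Omega_\theta$.

Two half-lines tending to the same pole are joined far out by arcs of length $O(d)$ with boundedly many crossings. These arcs contribute $O(d\mu)\to0$. So $W^\theta_\beta$ depends only on the homology class of $\beta$.

We use three classical theorems, which also hold on finite covers of a neighbourhood of $\eta=\infty$ [Lod16].

* *Ramis–Sibuya.* Bounded holomorphic functions on finitely many sectors covering a neighbourhood of $\infty$, with differences $O(e^{-c|\eta|})$, have a common Gevrey-1 asymptotic series.
* *Watson.* A function with a Gevrey-1 asymptotic series on a sector of opening greater than $\pi$ is the Borel sum of that series in the bisecting direction.
* *Cauchy–Heine.* Every exponentially small cocycle on such a covering is, on slightly smaller sectors, the system of differences of bounded holomorphic functions.

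**Proposition 2.4.** *For saddle-free $\theta$, the series $W_\beta$ is Borel summable in direction $\theta$, and $\mathcal S_\theta[W_\beta]=W_\beta^\theta$. This also holds if $\beta$ has endpoints off the Stokes graph instead of at poles.*

*Proof.* By Lemma 2.3(a) and (2.3), the functions $W^\theta_\beta$ are asymptotic to $W_\beta$ and have exponentially small differences. By the first two theorems above, it suffices to show that $W_\beta^\theta$ is locally constant in $\theta$. It then extends to a sector of opening greater than $\pi$.

Take the ends of $\beta$ along trajectories off $G_\theta$. On a compact part of $\beta$, a small change of $\theta$ moves the Stokes curves by an isotopy and keeps the lines, so the transport is unchanged. On an end running forward into a pole, only outward curves are crossed. There $g'$ is unchanged, and it determines the limit of $\Phi-\eta w$, since $g'e^{-2\eta w}=Ae^{2(\Phi-\eta w)}$ and $A\to2\eta$. The other kind of end is the image of this one under $*$. ∎

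### 2.4. Stokes multipliers

A *leg* is a path $\tau$ in $\hat\Sigma\setminus\hat P_0$ from a point of $\hat P_\infty$ to the outward lift of a prong of a turning point $a$. Extending $\tau$ to a nearby point $z$, put
$$\Phi_\tau(z)=\eta\int_a^zdw+\int_\tau(S_{\rm odd}\,dz-\eta\,dw).$$
Then $S_{\rm odd}^{-1/2}e^{\pm\Phi_\tau}$ are the WKB solutions normalized at a pole.

For saddle-free $\theta$, Proposition 2.4 shows that the Borel sums $g^r$ and $g^l$ of $e^{2\Phi_\tau}$, to the right and left of the prong, are frames related by transport. Their difference is constant, and we define the *Stokes multiplier* $s_\tau$ by
$$is_\tau=g^r-g^l=g'\Big(\frac1{A^r}-\frac1{A^l}\Big).\tag{2.4}$$
Another leg to the same prong changes $s_\tau$ by the square of a Voros symbol. When $\theta$ varies, the leg follows its prong.

Number the prongs at $a$ counterclockwise by $k\in\mathbb Z$, on the universal cover of a punctured neighbourhood, so that $\tau$ ends at prong $0$. Let $\tau_k$ be $\tau$ continued around $a$ to prong $k$, with $*$ applied if $k$ is odd. Write $s_k=s_{\tau_k}$. Let $L_k$ be the recessive line of prong $k$, and let $g_k$ be the frame of $\tau_k$ between prongs $k$ and $k+1$. Then
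$$g_k(L_k)=\infty,\qquad g_k(L_{k+1})=0,\qquad 1/g_{k-1}=g_k+is_k.\tag{2.5}$$

If $a$ has odd order, let $\Phi_a$ be the primitive of $S_{\rm odd}\,dz$ which changes sign after one turn around $a$. Then $2(\Phi_\tau-\Phi_a)=W_\beta$, where $\beta$ consists of $\tau$, that turn, and $-\tau^*$. The next statement is the connection formula of Voros and Koike [Vor83, Koi00].

**Proposition 2.5.** *At a simple zero or simple pole, $s_\tau=s_a\,\mathcal S_\theta[e^{2(\Phi_\tau-\Phi_a)}]$. Here $s_a=1$ at a zero. At a pole, $s_a=2\cos\pi\sqrt{1+4b}$ with $b=\lim_{z\to a}(z-a)^2\eta^2Q$.*

*Proof.* Normalize by $\Phi_a$ instead of $\Phi_\tau$. The solutions $U_k=(A\,dw/dz)^{-1/2}\mathcal S_\theta[e^{-(-1)^k\Phi_a}]$ span the lines $L_k$, and $U_{k-1}-U_{k+1}=is_kU_k$. If $a$ has order $m=\pm1$, the monodromy $\mathsf M$ around $a$ maps $U_{k+m+2}$ to $i^{-m}U_k$.

For $m=1$ we have $\mathsf M=1$, and the relations for $k$ and $k+1$ give $s_k=1$. For $m=-1$ we get $(\mathsf M+\mathsf M^{-1})U_k=-s_kU_k$, while $\operatorname{tr}\mathsf M=-2\cos\pi\sqrt{1+4b}$. ∎

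At a multiple zero the multipliers are again sums of formal series.

**Proposition 2.6.** *Let $a$ have $n$ prongs. Let $\gamma_a$ be the lift, on the sheet of $\tau$, of a small loop going twice counterclockwise around $a$. There is a series $\sum_{k\in\mathbb Z}c_k\eta^{k/n}$, independent of $\theta\in\mathbb R$, such that:*

* *its part with $k\ge0$ converges everywhere;*
* *its part with $k<0$ is Borel summable in each saddle-free direction;*
* *the total sum is $\eta^{W^\theta_{\gamma_a}/(\pi in)}s_\tau$.*

*Proof.* Evaluate (2.4) at a point $z$ of the prong at a small distance $\lambda$ from $a$. Decreasing $\rho$ changes $K$ and $\eta_0$, but not $\kappa$. So $g'(z)$ and $s_\tau$ are $O(e^{3\lambda|\eta|})$, for every small $\lambda$.

Now compare two nearby saddle-free directions. The values of $g'(z)$ agree up to a factor $1+O(e^{-c|\eta|})$, as in Proposition 2.4. The values of $A^r$ and $A^l$ agree up to $O(e^{-\kappa\ell|\eta|/2})$, whatever $\lambda$ is. Indeed, for each of $L_{-1},L_0,L_1$, both Riccati solutions are bounded on a progressive path from $z$ or $z^*$ that follows the relevant prong to distance $\ell$. Taking $\lambda$ small, we see that the two multipliers differ by an exponentially small amount.

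When $\theta$ grows by $2\pi n$, the prong turns twice clockwise, so $s_\tau$ is multiplied by $e^{-2W^\theta_{\gamma_a}}$. The functions in the statement therefore live on sectors of the $\eta^{1/n}$-plane and have exponentially small differences. Subtract bounded functions with the same differences. What remains is single valued, hence a convergent Laurent series. Conclude as in Proposition 2.4. The series does not depend on the covering, since two coverings have a common refinement. ∎

## 3. Jump formula for Voros symbols

### 3.1. Formulation and examples

Let $\theta$ be arbitrary. For a saddle trajectory $e$, let $\gamma_e$ be the sum of its two lifts, both oriented backward. A crossing of a lift from right to left contributes $-1$ to $\langle\gamma_e,\beta\rangle$. These conventions agree with [IN14].

Given a leg $\tau$, follow the $-$ray along its prong. Let $c_1,c_2,\dots$ be the initial pieces of this ray which end at turning points. Each $(\tau c_j)^*$ is a leg to the prong along which $c_j$ arrives. Put
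$$t_\tau=\sum_j\exp\Big(-2\eta\int_{c_j}dw\Big)\,s_{(\tau c_j)^*}.\tag{3.1}$$
The sum is empty unless the prong belongs to a saddle trajectory. If the sum is infinite, the ray is periodic and bounds a ring domain. In that case (3.1) is a geometric series with ratio $e^{-2V_\gamma}$, where $\gamma$ is a forward closed trajectory of that domain. So $t_\tau$ is always a rational expression in Voros symbols, exponentials of periods and multipliers.

With the legs $\tau_k$ of Section 2.4, put
$$t_k=t_{\tau_k},\qquad F_k=1+t_k(s_k+t_{k-1}).\tag{3.2}$$

**Theorem 3.1.** *Let Assumption 2.1 hold, and let $\theta$ be any direction.*

*(a) For each $\delta>0$ there is $\eta_0$ with the following property. For saddle-free $\theta'$ near $\theta$, the Borel sums of all Voros symbols and all multipliers are holomorphic on $\{|\arg\eta-\theta|<\pi/2-3\delta,\ |\eta|>\eta_0\}$. They converge there locally uniformly as $\theta'\to\theta\pm0$. Denote the limits by $\mathcal S_\pm$, and extend this notation to rational expressions.*

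*(b) If $\tau$ ends on a saddle trajectory $e$, then $\mathcal S_+[F_0]$ depends only on $e$. Write $F_e$ for $F_0$. For every path $\beta$,*
$$\mathcal S_-[e^{W_\beta}]=\mathcal S_+\Big[e^{W_\beta}\prod_eF_e^{-\langle\gamma_e,\beta\rangle}\Big].\tag{3.3}$$
*The same formula holds for the symbol $e^{V_\gamma}$ of every cycle.*

*(c) Let $\tau$ reach its prong from the right, and do not count its endpoint in $\langle\gamma_e,\tau\rangle$. Then*
$$\mathcal S_-[s_\tau]=\mathcal S_+\Big[\frac{F_0}{F_1}\big((s_0+t_{-1})(1+s_1t_1)-t_1\big)\prod_eF_e^{-2\langle\gamma_e,\tau\rangle}\Big].\tag{3.4}$$

**Example 3.2.** Suppose there are no multiple zeros. Put $Y_e=\exp(-2\int_eS_{\rm odd}\,dz)$, with the integral defined by the primitives $\Phi_a$. If all turning points are simple zeros, Proposition 2.5 gives
$$F_e=1+Y_e\,(1+Y_{e_1}+Y_{e_1}Y_{e_2}+\cdots)\,(1+Y_{e'_1}+Y_{e'_1}Y_{e'_2}+\cdots).$$
Here $e_1,e_2,\dots$ and $e_1',e_2',\dots$ are the saddle trajectories met on leaving $e$ through either end and keeping left. The following are special cases, including two with simple poles. In each, no further saddle trajectory is attached.

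* A saddle trajectory between distinct zeros gives $F_e=1+Y_e$. A loop around a double pole gives $F_e=(1-Y_e)^{-1}$. These are Theorems 3.4 and 3.7 of [IN14].
* A boundary $e\cup e'$ of a ring domain gives $F_e=(1+Y_e)/(1-Y_eY_{e'})$, whether strips or a spiral domain lie on the other side.
* A saddle trajectory from a zero to a simple pole $a$ gives $F_e=1+s_aY_e+Y_e^2$, as in [IN16].
* A saddle trajectory between simple poles $a$ and $b$ gives $F_e=1+Y_e(s_a+s_bY_e)(s_b+s_aY_e)(1-Y_e^2)^{-2}$.

### 3.2. Proof of Theorem 3.1

The estimates of Section 2 are uniform in the direction. They give the common domain and locally uniform bounds. By Vitali's theorem it suffices to prove convergence for fixed $\eta$.

*Step 1. Limits of Voros symbols.* Represent $\beta$ by straight pieces transverse to the direction $\theta$, with corners off $G_\theta$. Only countably many points of $\beta$ lie on $G_\theta$. At all other points, $A$ has the same limit from both sides as $\theta'\to\theta$, by Lemma 2.3(b). By dominated convergence, so does the integral in (2.2).

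For $z\in\beta\cap G_\theta$, let $\sigma_\pm$ and $\sigma^*_\pm$ be the values for the $\pm$rays from $z$ and from $z^*$. Put
$$A^\pm=\sigma_\pm+\sigma^*_\pm,\qquad A^r=\sigma_++\sigma^*_-,\qquad A^l=\sigma_-+\sigma_+^*.$$
Then $A^\pm$ is the limit of $A(z)$ as $\theta'\to\theta\pm0$. The values $A^r$ and $A^l$ are the limits of $A$, in direction $\theta$, at points off $G_\theta$ approaching $z$ from the right and from the left. If a point lies on $G_{\theta'}$, either one-sided value may be used below.

Fix $\Lambda$. The initial pieces of length $\Lambda$ of the $\pm$rays along the prongs, together with their images under $*$, meet $\beta$ in a finite set $Z$. For $\theta'$ slightly larger than $\theta$, a Stokes curve runs for this length close to the $+$ray of its prong, and strictly to its right. This gives the following ordering.

> $(\dagger)$ For $\theta'\to\theta+0$, the crossings of length less than $\Lambda$ cluster at points $z\in Z$. The outward ones lie to the right of $z$ and the inward ones to the left. For $\theta'\to\theta-0$ the sides are exchanged.

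By (2.3), the longer crossings contribute $O(e^{-c\Lambda})$ in total.

Choose points $z^r,z^l$ of $\beta$ off $G_\theta$, close to $z$ on either side. Between crossings, $(\log A)'=\sigma(z)-\sigma(z^*)=O(1)$. By $(\dagger)$, the terms of (2.2) telescope on each of the segments $[z^r,z]$ and $[z,z^l]$. If $\beta$ passes from right to left and $\theta'$ is close to $\theta\pm0$, they add up to
$$\pm\frac12\log\frac{A(z^r)A(z^l)}{A(z)^2},\tag{3.5}$$
apart from long crossings and an error bounded by a constant times the distance from $z^r$ to $z^l$.

Let $\theta'\to\theta\pm0$, then $z^r,z^l\to z$, and finally $\Lambda\to\infty$. We find that both limits of $W^{\theta'}_\beta$ exist. Each crossing from right to left contributes $\log\mathcal F(z)$ to $\mathcal S_-[W_\beta]-\mathcal S_+[W_\beta]$, where
$$\mathcal F(z)=\frac{A^+A^-}{A^rA^l}.$$
We have $\mathcal F(z)=1$ if $\sigma_+=\sigma_-$ or $\sigma^*_+=\sigma^*_-$. So only saddle trajectories contribute. Moreover $\mathcal F$ is a cross-ratio of four lines of solutions. It is therefore constant along a saddle trajectory, and equal on its two lifts.

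*Step 2. Limits of frames and multipliers.* Let $\tau$ end at a point $z$ with $d(z)=3\ell$, arriving from the right. Let $L_k^\pm$ be the line of the $\pm$ray along prong $k$. The $\pm$ray from $z$ has the line $L_0^\pm$. The $+$ray from $z^*$ has the line $L_1^+$, and the $-$ray from $z^*$ has the line $L^-_{-1}$.

Apply Step 1 to $\tau$. At the endpoint only the segment $[z^r,z]$ occurs, and it contributes $\pm\frac12\log(A^r/A^\pm)$. So the frame of $\tau$ at $z$ has limits $g^\pm$, and
$$\frac{g^-(z)}{g^+(z)}=\Pi\,\frac{A^+A^-}{(A^r)^2},\qquad\Pi=\prod_e\mathcal F(e)^{-2\langle\gamma_e,\tau\rangle}.\tag{3.6}$$
The frame $g^+$ takes the values $\infty,0$ on $L_0^+,L_1^+$. The frame $g^-$ takes them on $L_0^-,L^-_{-1}$.

The Stokes curve of prong $0$ in direction $\theta'$ crosses the transversal through $z$ at a point tending to $z$. By $(\dagger)$ and (2.3), the inward crossings between that point and $z$ have total contribution $o(1)$. So $g'$ has the same limit at both points. A frame is determined by its two lines and its derivative at a point. Hence the frames on both sides of that curve converge, and so does $s_\tau$. This proves (a).

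For $\theta'>\theta$ the frame on the left of the curve tends to $g^+$. For $\theta'<\theta$ the frame on its right tends to $g^-$. Consequently
$$i\,\mathcal S_-[s_\tau]=g^-(L_1^-).\tag{3.7}$$
From now on, $s_k,t_k,g_k$ denote limits as $\theta'\to\theta+0$. Thus $g_0=g^+$, and (2.5) holds with the lines $L_k^+$.

*Step 3. The position of $L_k^-$.* We claim that
$$1/g_k(L_k^-)=-it_k.\tag{3.8}$$
It suffices to treat $k=0$. Let $L^{(j)}$ be the line of the ray from $z$ which goes left at the first $j$ turning points and right at all later ones. Then $L^{(0)}=L_0^+$. The lines $L^{(j)}$ end with $L_0^-$ if (3.1) is finite, and converge to $L_0^-$ otherwise, by Lemma 2.3(a).

For $\theta'>\theta$, the $j$-th term of (3.1) is the multiplier of the frame $1/g$ transported along $c_j$. The Stokes curve from the final prong of $c_j$ retraces $c_j$, and its inward lift crosses the transversal just to the left of $z$. We compute the multiplier at this crossing.

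By $(\dagger)$ and (2.3), the outward crossings between there and $z$ contribute $o(1)$. So $(1/g)'$ at the crossing tends to $(1/g_0)'(z)$. The backward line tends to $L_1^+$. The forward line tends to $L^{(j-1)}$ on the side facing $z$, and to $L^{(j)}$ on the other side. The reciprocals of the two frames therefore tend to
$$1/g_0-1/g_0(L^{(j-1)})\qquad\text{and}\qquad1/g_0-1/g_0(L^{(j)}).$$
Seen from the turning point at the end of $c_j$, the second is the right-hand one. By (2.4), $i$ times the $j$-th term tends to $1/g_0(L^{(j-1)})-1/g_0(L^{(j)})$. Summing over $j$ gives (3.8).

*Step 4. The formulas.* Put $u=s_0+t_{-1}$. By (2.5) and (3.8),
$$g_0(L_0^-)=\frac i{t_0},\qquad g_0(L^-_{-1})=-iu,\qquad g_0(L_1^-)=\frac{-it_1}{1+s_1t_1}.$$
We compute the cross-ratio $\mathcal F$ in the coordinate $g_0$, where $L_0^+=\infty$ and $L_1^+=0$:
$$\mathcal F=\frac{g_0(L_0^-)-g_0(L_{-1}^-)}{g_0(L_0^-)}=1+t_0u=F_0.$$
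Together with Step 1, this proves (b).

Let $\tilde g=g_0+iu$, which takes the values $\infty,0$ on $L_0^+,L^-_{-1}$. At $z$ we have $\tilde g=g^+A^+/A^r$ and $\tilde g'=A^r\tilde g$. So (3.6) says that $(1/g^-)'=\Pi^{-1}(1/\tilde g)'$. Both $1/g^-$ and $1/\tilde g$ are infinite on $L_{-1}^-$, and therefore
$$1/g^-=\Pi^{-1}\big(1/\tilde g-1/\tilde g(L_0^-)\big).$$
Put $N=u(1+s_1t_1)-t_1$. Then $1/\tilde g(L_1^-)=(1+s_1t_1)/(iN)$ and $1/\tilde g(L_0^-)=t_0/(iF_0)$. Since $(1+s_1t_1)F_0-t_0N=F_1$, equation (3.7) gives $\mathcal S_-[s_\tau]=\Pi NF_0/F_1$. This is (3.4). ∎

## 4. Mutation of Voros symbols

### 4.1. Voros seeds

As in [IN14, IN16], we turn $\Sigma$ into a marked surface. Double poles become punctures, and simple poles become orbifold points. A pole of order $m\ge3$ becomes a boundary component with $m-2$ marked points, which we follow continuously in $\theta$.

Let $\theta$ be saddle-free, and choose one trajectory in each Stokes region. The half-planes give the boundary segments, and the strips give arcs. These cut the surface into polygons, with one $(m+2)$-gon around each turning point of order $m$ (compare [BMQS22]). Add any diagonals that complete the arcs to a triangulation, leaving each simple pole in its monogon. The direction also gives each puncture $p$ a *sign*, namely the choice of the point $p_\oplus$ above $p$ into which trajectories flow forward.

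Let $\alpha$ be the forward trajectory of a strip, with turning points $a_r$ on its right and $a_l$ on its left. The variables of [IN14] are
$$x_\alpha=\mathcal S_\theta[e^{W_\alpha}],\qquad y_\alpha=\exp\Big(2\eta\int_{a_l}^{a_r}dw\Big),\qquad\tilde y_p=\exp\big(4\pi i\eta\operatorname{Res}_{p_\oplus}dw\big).\tag{4.1}$$
A boundary segment has $x=1$.

For a diagonal we put $y=1$ and define $x$ as follows. Number the vertices of its polygon counterclockwise. Let $s(j)$ be the multiplier of the leg that runs along the $j$-th Stokes curve from its pole. Starting from the sides and from $x_{ii}=0$, define
$$\frac{x_{i,j+1}}{x_{j,j+1}}+\frac{x_{i,j-1}}{x_{j-1,j}}=s(j)\,x_{ij}\qquad(i<j).\tag{4.2}$$
Lemma 4.3 below shows that the result is independent of the numbering. By Proposition 2.6, these variables are also built from Borel sums. We call $(x,y,\tilde y)$ the *Voros seed* of the signed triangulation.

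### 4.2. Signed flips and signed pops

Vertices are numbered counterclockwise on the universal cover $\tilde\Sigma$ of the complement of all poles of $\phi$. Variables that are not mentioned stay unchanged.

*Flip.* Replace the diagonal $k=13$ of a quadrilateral $1234$ by $k'=24$. With sign $+$,
$$x_kx_{k'}=x_{14}x_{23}+y_k\,x_{12}x_{34},\qquad y_{k'}=y_k^{-1},\tag{4.3}$$
and the $y$-variable of each of the sides $23$ and $41$ is multiplied by $y_k$. For the sign $-$, exchange the two pairs of opposite sides, and invert $y_k$ in the first equation only.

*Flip at a simple pole $a$.* Let $k=13$ be the loop around $a$, and let $123$ be the adjacent triangle. Replace $k$ by the loop $k'$ based at $2$. With sign $+$,
$$x_kx_{k'}=x_{23}^2+s_ay_k\,x_{12}x_{23}+y_k^2x_{12}^2,\qquad y_{k'}=y_k^{-1},\tag{4.4}$$
and $y_{23}$ is multiplied by $y_k^2$. For the sign $-$, exchange $12$ and $23$, and invert $y_k$ in the first equation only.

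*Pop.* Let $p$ lie in a self-folded triangle with inner arc $i$ and outer arc $j$. The pop with sign $\varepsilon$ changes the sign of $p$, and the new variables, marked by a bar, satisfy
$$(1-\tilde y_p^{\,\varepsilon})\,x_i\bar x_i=x_j,\qquad \bar y_i=y_i^{-1},\qquad\bar y_j=y_iy_j,\qquad\bar{\tilde y}_p=\tilde y_p^{-1}.\tag{4.5}$$

At a self-folded triangle, [IN14] uses $x_j/x_i$ and $y_iy_j$ in place of $x_j$ and $y_i$, and a pop exchanges the two labels. After this monomial change, (4.3) and (4.5) are the signed mutation and signed pop of extended seeds [IN14, Sections 4.6 and 5.5]. Relation (4.4) is a generalized exchange relation of Chekhov and Shapiro [CS14], as in [IN16].

**Theorem 4.1.** *Let Assumption 2.1 hold, and let $\theta_1\le\theta_2<\theta_1+\pi$ be saddle-free, with any choice of diagonals. Take any sequence of flips and pops from the signed triangulation of $\theta_1$ to that of $\theta_2$ which pops only punctures whose sign changes. Then its steps can be given signs so that it takes the Voros seed of $\theta_1$ to the Voros seed of $\theta_2$. All variables along the way are holomorphic on $\Omega_{\theta_1}\cap\Omega_{\theta_2}$.*

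*Such a sequence exists unless the only marked point is a puncture whose sign changes.*

In the excluded case $\tilde y_p$ is inverted although no self-folded triangle exists. The exception is therefore necessary, and Theorem 3.1 still gives the jumps. For simple zeros and a single saddle trajectory between $\theta_1$ and $\theta_2$, one step suffices, and we recover [IN14, Theorem 7.11].

### 4.3. Voros symbols as Wronskians

Take $\delta$ so small that $\Omega_{\theta_1}\cap\Omega_{\theta_2}\neq\emptyset$, and let $z$ be a global coordinate on $\tilde\Sigma$. Consider a forward half-line tending to a point $q$ of $P_\infty$, in a direction $\theta_q\in[\theta_1,\theta_2]$, with a primitive $w_q$ of $dw$ along it. Since $r$ is integrable, it has a recessive solution $f_q$ normalized by $f_qe^{\eta w_q}\to1$.

Join two such half-lines to form a smooth embedded line from $p$ to $q$, with arc length $t$. Using a continuous branch of $(dz/dt)^{1/2}$ along it, define solutions of (1.1) by
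$$\psi_p=(dz/dt)^{1/2}e^{i\theta_p/2}f_p,\qquad\psi_q=(dz/dt)^{1/2}e^{i\theta_q/2}f_q$$
on the two ends. Put $[p,q]=\operatorname{Wr}(\psi_q,\psi_p)/(2\eta)$, where $\operatorname{Wr}(u,v)=u\,\partial_zv-v\,\partial_zu$. This number is symmetric in $p,q$ and independent of the coordinate. The sign convention is that of twisted local systems [FG06].

**Lemma 4.2.** *For disjoint half-lines $p_1,\dots,p_N$ in counterclockwise order, one can choose the square roots in $u_j=(dz/dw_{p_j})^{1/2}f_{p_j}$ so that $[p_j,p_k]=\operatorname{Wr}(u_j,u_k)/(2i\eta)$ for all $j<k$.*

*Proof.* Turning numbers are invariant under isotopy. So we may determine the branches with the half-lines attached radially to a round disc, at increasing angles $\varphi_j\in[0,2\pi)$. Choose the square root of the $j$-th outward direction with argument $\varphi_j/2$. Along the smoothed chord from $p_j$ to $p_k$, the tangent angle goes from $\varphi_j+\pi$ to $\varphi_k$. Hence $\psi_{p_j}=iu_j$ and $\psi_{p_k}=u_k$. ∎

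**Lemma 4.3.** *In a Voros seed, $x_{jk}=[p_j,p_k]$ for every side or diagonal of the polygon around a turning point $a$. The half-lines are the Stokes curves from $a$, with primitives vanishing at $a$.*

*Proof.* For a side, we may use the trajectory $\alpha$ of the adjacent region, with $w_q=-w_p=w$. Let $K_p$ and $K_q$ be the limits of $\Phi-\eta w$ at its ends. Then
$$f_q=(A/2\eta)^{-1/2}e^{K_q-\Phi},\qquad f_p=(A/2\eta)^{-1/2}e^{\Phi-K_p}.$$
So $[p,q]=e^{K_q-K_p}=\mathcal S_\theta[e^{W_\alpha}]$.

The frames of the leg along the $j$-th Stokes curve satisfy $\partial_zg=2\eta/u_j^2$. By Lemma 4.2,
$$g^l=\frac{u_{j+1}}{ix_{j,j+1}u_j},\qquad g^r=-\frac{u_{j-1}}{ix_{j-1,j}u_j}.$$
Thus (2.4) becomes $u_{j+1}/x_{j,j+1}+u_{j-1}/x_{j-1,j}=s(j)u_j$. Taking the Wronskian with $u_i$ gives (4.2). ∎

### 4.4. Proof of Theorem 4.1

We attach a seed to every signed triangulation that occurs, show that the two Voros seeds are among these, and check the exchange relations.

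*Step 1. A tree with complex edge lengths.* Choose a saddle-free $\theta_0$ with $\theta_2-\pi<\theta_0<\theta_1$. Let $H$ be the open half-plane of the forward directions $e^{-i\theta}\mathbb R_{>0}$ with $\theta_0<\theta<\theta_0+\pi$.

Lift the Stokes regions of $\theta_0$ to $\tilde\Sigma$ and form a graph $\Gamma$. Its vertices are the lifted turning points, where a lifted simple pole is an ideal point of infinite valence. Each strip gives an edge joining its two turning points, and its *length* is $\pm\int dw$ between them, with the sign that puts it in $H$. Each half-plane gives an infinite edge. Every edge is dual to a trajectory separating the plane $\tilde\Sigma$, so $\Gamma$ is a planar tree. Distances in $\Gamma$ are sums of edge lengths.

A straight line with direction in $H$ crosses each strip from one side to the other. It therefore traces a geodesic of $\Gamma$. A primitive $w$ along the line, continued to the vertices of this geodesic, increases by their distances.

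In this way each lifted boundary marked point determines an end of $\Gamma$, namely an infinite edge. The strips around a lifted puncture form a bi-infinite geodesic, its *axis*. The two ends of the axis correspond to the two signs of the puncture.

Represent the ends by half-lines of direction $\theta_1$ or $\theta_2$. Two representatives of one end lie in a common Euclidean half-plane, and all directions between them are progressive. They have the same recessive line. They also have the same normalization, because $r=O(\mu)$ on arcs of length $O(d)$ joining them.

*Step 2. The seed of a signed triangulation.* For a vertex $o$ and an end $q$, normalize $w_q$ so that its values at the vertices near $q$ are their distances from $o$. Moving $o$ a distance $D$ towards $q$ multiplies $f_q$ by $e^{\eta D}$. Define $x_{pq}=[p,q]$, with both ends normalized at any one vertex of the geodesic $pq$.

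The *centre* of a lifted triangle is the vertex where the geodesics between its three ends meet. The centre of a lifted monogon is its simple pole. For an oriented arc with centres $o_r$ on its right and $o_l$ on its left, put
$$y=e^{2\eta(w(o_r)-w(o_l))},$$
where $w$ is the distance coordinate along its geodesic. Define $\tilde y_p$ by (4.1). All these variables are invariant under deck transformations.

For the triangulation of $\theta_1$ or $\theta_2$, this is the Voros seed. Indeed, the Stokes curves from a turning point $a$ leave it through distinct regions of $\theta_0$, so they trace geodesics starting with distinct edges. Every triangle in the polygon of $a$ thus has centre $a$, and the primitives normalized at $a$ vanish there. Lemma 4.3 identifies the $x$-variables. The $y$-variables agree with (4.1) on sides and equal $1$ on diagonals.

*Step 3. Flips.* Let $1,2,3,4$ be ends in counterclockwise order. By planarity, no edge separates $\{1,3\}$ from $\{2,4\}$. Suppose that the geodesics $12$ and $34$ are joined by a segment from $o$ to $o'$ of length $D$, possibly zero. Normalize all four solutions at $o$. The Wronskians of Lemma 4.2 are then the $x_{jk}$, except that the pair $34$ gives $e^{-2\eta D}x_{34}$. The Plücker identity becomes
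$$x_{13}x_{24}=x_{14}x_{23}+e^{-2\eta D}x_{12}x_{34}.\tag{4.6}$$

The triangles $123$ and $124$ have centre $o$, while $134$ and $234$ have centre $o'$. Hence $y_{13}=e^{-2\eta D}=y_{24}^{-1}$. The flip keeps the centres adjacent to the sides $12$ and $34$. For the sides $23$ and $41$, it moves the centre on the left forward by $D$, which multiplies $y$ by $e^{-2\eta D}$. This is (4.3) with sign $+$. If instead the segment joins $14$ to $23$, the mirror computation gives the sign $-$.

*Step 4. Flips at a simple pole.* Let $o$ be the lifted simple pole. Let $\mathsf M$ be the deck transformation around it, so that $3=\mathsf M1$. Put $4=\mathsf M2$ and $0=\mathsf M^{-1}2$. Since $\mathsf M$ shifts the branches of $\Gamma$ at $o$ by one step, the end $2$ lies in the branch of $1$ or in that of $3$. The two cases are mirror images, so we take the first.

Let $D$ be the distance from $o$ to the centre of $123$. Then $y_k=e^{-2\eta D}=y_{k'}^{-1}$. The flip keeps the centre adjacent to $12$, and moves the one adjacent to $23$ forward by $2D$. Also (4.6) holds with $2D$ in place of $D$, and $x_{34}=x_{12}$.

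Normalize all ends at $o$, and choose square roots as in Lemma 4.2, starting the order at $o$. This choice is unique up to a common sign and is invariant under $\mathsf M$. So passing from an end to its translate acts on solutions by one linear map, equal to the monodromy up to sign. Applying this to the Stokes curves of $o$, we see from Lemma 4.3 and Proposition 2.5 that its trace is $s_a$. Hence $u_0+u_4=s_au_2$. Taking the Wronskian with $u_1$ gives
$$x_{14}=x_{23}+s_ay_kx_{12}.$$
Substitution in (4.6) gives (4.4).

*Step 5. Pops.* Let $p^\pm$ be the ends of the axis of a lifted puncture. Let $\mathsf M$ be the deck transformation around it which translates the axis towards $p^+$, by a length $D\in H$. Then $e^{-2\eta D}=\tilde y_p^{\,\varepsilon}$ for a sign $\varepsilon$.

We have $x_{p^-p^+}=1$. Indeed, near the puncture the two normalized solutions are $e^{\mp\eta w}(1+o(1))$, with $r\to0$, and they can be joined by a line whose direction stays in $H$.

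The outer arc $j$ lifts to $(q,\mathsf Mq)$, and the inner arc lifts to $(q,p^+)$ or $(q,p^-)$ according to the sign of $p$. If $q$ attaches to the axis at $o$, then $\mathsf Mq$ attaches at $\mathsf Mo$. Apply (4.6), which is invariant under reversal of the order, to $p^-,q,\mathsf Mq,p^+$. By invariance under $\mathsf M$,
$$x_{qp^-}x_{qp^+}=x_j+\tilde y_p^{\,\varepsilon}\,x_{qp^-}x_{qp^+}.$$
This is the first equation in (4.5).

The triangle $(q,\mathsf Mq,p^+)$ has centre $\mathsf Mo$, and $(q,\mathsf Mq,p^-)$ has centre $o$. Suppose $q,\mathsf Mq,p^\pm$ are in counterclockwise order. Then $y_{qp^\pm}=e^{\pm2\eta D}$, and passing from $p^+$ to $p^-$ multiplies $y_j$ by $e^{2\eta D}$. In the opposite order all these exponents change sign. This gives the rest of (4.5).

*Step 6. Existence of a sequence.* Any two triangulations of a marked surface or orbifold are connected by flips [FST08, Proposition 3.8], [FeST12, Section 4]. If there are at least two marked points, each puncture lies in a self-folded triangle of some triangulation. We can therefore flip and pop, one at a time, at the punctures whose sign changes, and then flip to the final triangulation. ∎

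**Remark 4.4.** We wrote the exchange relations without denominators because a variable attached to a multiple zero can vanish identically. This happens for $Q=z^2-\eta^{-1}$.

If all turning points are simple zeros, no variable vanishes identically, so each step determines the next seed. Indeed, $\Gamma$ is then trivalent, so $D\ne0$ at every step. Choose $\delta$ so small that the common sector contains the ray $\arg\eta=\theta_0+\pi/2$. On this ray each $e^{-2\eta D}$ tends to $0$. The initial $x$-variables have finite nonzero limits there, and by (4.6) and (4.5) so do all later ones.
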